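\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tv}{\tilde v}
\newcommand{\erem}{\hfill$\Diamond$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}

\title{A Short Construction of the Outgoing Waves\\
in the Two-Centers Coulomb System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Seri, Knauf, Degli Esposti and Jecko
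on the outgoing and incoming solutions of the radial equation of the planar
two-centers problem. One geometric series yields these solutions on the whole
Riemann surface of $\log k$, together with uniform asymptotics on a sector of
opening $3\pi$. Its terms are integrals along horizontal half-lines in the
variable $(-2ik\sinh\xi)^{2/3}$. We also show that the original asymptotic
statement needs a restriction on the angles, and we determine this restriction.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Schr\"odinger equation of a particle in the field of two fixed charges in
the plane separates in elliptic coordinates. Seri, Knauf, Degli Esposti and
Jecko \cite{SKDJ} used this to define resonances as the poles of the radial
Green's functions, continued analytically in the wave number $k$. Their
definition rests on two results. The first, \cite[Theorem 4.5]{SKDJ}, provides
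outgoing and incoming solutions $v_\pm$ of the radial equation. The second,
\cite[Theorem 4.14]{SKDJ}, continues them across the real $k$-axis and gives
their asymptotics in complex directions.

The proof in \cite{SKDJ} follows Agmon and Klein \cite{AK} and has several
stages. A Volterra equation based on Liouville--Green approximations gives
$v_\pm$ on the real axis. A second Volterra equation bounds their growth on
complex rays. Repeated use of the Phragm\'en--Lindel\"of principle, and then
Montel's theorem, identifies them with solutions of a dilated equation.

Another route is the general theory of irregular singular points. For fixed
parameters, the existence of a solution with prescribed asymptotics on a
sector of opening $3\pi$ is classical. Olver \cite[Chapter 7]{Olver} corrects
a truncated formal solution on a smaller sector and then enlarges the sector.
The closest recent work that we know is by Cotti, Guzzetti and Masoero
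\cite{CGM}. They integrate along straight lines of varying slope, and they
treat the larger domains of subdominant solutions and the dependence on
parameters in further theorems. A Laplace transform approach is developed in
\cite{FF}. To recover the results of \cite{SKDJ} from any of these, one must
still continue in $k$ and control the errors as $|k|\to\infty$.

Here all of this is done in one step. In the variable $w=-2ik\sinh\xi$ the
relevant sector is $|\arg w|<3\pi/2$, which is a slit plane in the variable
$w^{2/3}$. Along the horizontal half-lines of that plane the function
$\rho(w)=(\Re w^{1/3})^3$ satisfies
\[
  \frac{|dw|}{|w|}=\frac{d\rho}{\rho}\le\frac{d\Re w}{\rho}.
\]
This relation makes a single integral operator a contraction, on the whole
sector and for all values of the parameters at once. We need no formal series,
no Liouville--Green comparison equation, no matching between sectors and no
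Phragm\'en--Lindel\"of argument. Analyticity in $k$ is built into the Banach
space.

Several ingredients are old. Paths on which the real part of the exponent is
monotone are Olver's progressive paths, and the power $2/3$ is familiar from
the Airy equation \cite[Chapters 6 and 11]{Olver}. Compensating a rotation of
$k$ by a rotation of the radial variable is a standard device of potential
scattering \cite{BLR,AK}. The substitution $r=\sinh\xi$ occurs in \cite{SKDJ}.
Our contribution is the choice of paths and gauge in Lemma~\ref{lem:path}, and
the resulting one-step construction in Proposition~\ref{prop:m}.

The main result is Theorem~\ref{thm:main}, and Corollary~\ref{cor:source}
restates it in the terms of \cite{SKDJ}. It gives a larger domain of
continuation, a rate of convergence, and joint analyticity in the separation
constant. Two assertions of \cite{SKDJ} are false if taken literally, and we
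prove them in corrected form.
\begin{itemize}
\item The asymptotics determines $v_\pm$ for $\pm\Im k\ge0$, but not for every
  $k\neq0$ (Remark~\ref{rem:unique}).
\item In \cite[Theorem 4.14]{SKDJ} the asymptotics is claimed on a region
  depending on two arbitrary angles $\alpha,\beta\in[0,\pi)$. This claim is
  true if and only if $\alpha+\beta\le\pi$. The analytic continuation itself
  holds for all $\alpha,\beta$.
\end{itemize}

In Section~\ref{sec:radial} we bring the radial equation to a normal form. In
Section~\ref{sec:waves} we solve it, prove the main theorem, and continue the
Jost functions and the Green's function. In Section~\ref{sec:sharp}, which is
not needed for the proof, we show that the restriction on the angles is
necessary.

\medskip\noindent\textbf{Notation.}
We write $\bC_\pm:=\{k\in\bC\mid\pm\Im k>0\}$, and $\bL$ is the Riemann surface
of the logarithm, on which $\arg$ takes all real values. We identify
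$\overline{\bC}_\pm\setminus\{0\}$ with $\{k\in\bL\mid 0\le\pm\arg k\le\pi\}$.
Functions on $\bC\setminus\{0\}$ are lifted to $\bL$ without comment. The
principal logarithm is $\Log$, and $W(f,g):=fg'-f'g$. Statements of
\cite{SKDJ} are numbered as in the arXiv version.

\section{The radial equation of the two-centers system}\label{sec:radial}

\subsection{Separation and phase functions}

Place charges $Z_1,Z_2\in\bR$ at $(\pm1,0)$ and put $Z:=Z_1+Z_2$. At energy
$k^2$, separation in the coordinates $(\cosh\xi\cos\eta,\sinh\xi\sin\eta)$
leads to the \emph{radial equation}
\begin{equation}\label{eq:radial}
  v''(\xi)+\big(k^2\cosh^2\xi+Z\cosh\xi-\mu\big)\,v(\xi)=0,
\end{equation}
where $\mu\in\bC$ is the separation constant. We have set $h=1$; the general
case follows on replacing $(k,Z,\mu)$ by $(k/h,Z/h^2,\mu/h^2)$. The number $Z$
is fixed throughout.

We use one result on differential equations \cite[Chapters 1 and 3]{CL}.
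\begin{quote}
(ODE)\quad Every solution of \eqref{eq:radial} extends to an entire function of
$\xi$. If its Cauchy data at a fixed point $\xi_0\in\bC$ depend holomorphically
on $(k,\mu)$ in an open set $U$, then the solution is holomorphic on
$\bC\times U$.
\end{quote}

Fix an odd holomorphic function $c$ on $\bC\setminus\{0\}$, for instance $c=0$,
and define the \emph{phase function}
\begin{equation}\label{eq:phase}
  \phi(\xi,k):=k\sinh\xi+\frac{Z}{2k}\,\xi+c(k).
\end{equation}

\begin{remark}\label{rem:phase}
This covers the global phase functions $\phi_g$ of \cite[Theorem 4.1]{SKDJ}.
They are odd and holomorphic in $k$, and for large $\xi$ they satisfy
\[
  \partial_\xi\phi_g=k\cosh\xi\,\Big(1+\frac{Z}{k^2\cosh\xi}\Big)^{1/2}
  =k\cosh\xi+\frac Z{2k}+\varepsilon(\xi,k).
\]
The remainder $\varepsilon$ is holomorphic, odd in $k$, and $\cO(e^{-\Re\xi})$
uniformly for $|k|\ge\delta>0$. Hence
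$\phi_g=\phi-\int_0^\infty\varepsilon(\xi+t,k)\,dt$ for a suitable $c$, and
$e^{\pm i\phi_g}=e^{\pm i\phi}(1+\cO(e^{-\Re\xi}))$ with the same uniformity.
So Theorem~\ref{thm:main} and its corollaries hold equally with $\phi_g$ in
place of $\phi$.\erem
\end{remark}

\subsection{Reduction to a normal form}

For $\Re\xi>0$ we regard $r:=\sinh\xi$ as a point of $\bL$, by means of
$\log(2r)=\xi+\Log(1-e^{-2\xi})$. The inverse map
$\xi=\log r+\Log\big(1+\sqrt{1+r^{-2}}\big)$ sends $\{r\in\bL\mid|r|>2\}$
biholomorphically onto a domain containing $\{\Re\xi>2\}$. With
$v=(\cosh\xi)^{-1/2}u(r)$, equation \eqref{eq:radial} becomes
\[
  u_{rr}+\Big(k^2+\frac Zr+\frac{p(r)}{r^2}\Big)u=0,
\]
where
\[
  p(r):=Zr\Big(\frac1{\sqrt{1+r^{-2}}}-1\Big)-\frac{\mu}{1+r^{-2}}
        +\frac{1-2r^{-2}}{4(1+r^{-2})^2}.
\]
For $|r|>2$ the function $p$ is single-valued and holomorphic, and
$|p|\le|Z|+2|\mu|+1$.

For $k\in\bL$ put
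\[
  \sigma:=\frac{iZ}{2k},\qquad w:=2e^{-i\pi/2}kr\in\bL,
\]
and write $u=e^{ic(k)}e^{ikr}(2r)^\sigma m(w)$. Altogether,
\begin{equation}\label{eq:ansatz}
  v=\sqrt2\,e^{-\xi/2}e^{i\phi(\xi,k)}\,
    \frac{(1-e^{-2\xi})^{\sigma}}{(1+e^{-2\xi})^{1/2}}\;m(w).
\end{equation}
Since $2ik\sigma=-Z$, the Coulomb term cancels, and we get
$m''-m'+2\sigma m'/w+(\sigma^2-\sigma+p)\,m/w^2=0$. We write this as
\begin{equation}\label{eq:normal}
  \Big(m'-m+\frac{2\sigma}{w}\,m\Big)'+\frac{b(w)}{w^2}\,m=0,
  \qquad b(w):=\sigma^2+\sigma+p\Big(\frac{iw}{2k}\Big).
\end{equation}
For $|w|>4|k|$ the coefficient $b$ is holomorphic in $(w,k,\mu)$, and
\begin{equation}\label{eq:M}
  2|\sigma|+2|b|\le M(k,\mu):=2\big(|\sigma|^2+2|\sigma|+|Z|+2|\mu|+1\big).
\end{equation}

\section{Outgoing and incoming solutions and their analytic extensions}
\label{sec:waves}

\subsection{Paths of integration}

For $w\in\bL$ with $|\arg w|<3\pi/2$ let
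\[
  \rho(w):=\big(\Re w^{1/3}\big)^3=|w|\cos^3\big(\tfrac13\arg w\big)\in(0,|w|].
\]
As $|\arg w^{2/3}|<\pi$, the principal branch defines a path
\[
  \Gamma_w:\quad s(t):=\big(w^{2/3}+t\big)^{3/2},\qquad t\ge0,
\]
which starts at $w$ and stays in the same sector.

\begin{lemma}\label{lem:path}
Along $\Gamma_w$ both $\rho(s)$ and $\Re s$ increase to infinity, and
\begin{equation}\label{eq:path}
  \int_{\Gamma_w}|e^{w-s}|\,\frac{|ds|}{|s|}\le\frac1{\rho(w)},\qquad
  \int_{\Gamma_w}\frac{|ds|}{|s|^2}\le\frac1{\rho(w)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $z:=(w^{2/3}+t)^{1/2}$ and $y:=\Re z>0$, so that $s=z^3$ and $\rho=y^3$.
From $\dot z=1/(2z)$ we get $\dot y=y/(2|z|^2)$ and $\dot s=\frac32z$. Therefore
\[
  \frac{|\dot s|}{|s|}=\frac{3}{2|z|^2}=\frac{\dot\rho}{\rho},
  \qquad
  \frac{3}{2|z|^2}\le\frac{3}{2y^2}=\frac{\Re\dot s}{\rho}.
\]
So $\Re\dot s\ge\dot\rho>0$, and $\rho\to\infty$ because
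$y^2\ge\Re z^2\ge t-|w|^{2/3}$. The first integral is at most
$\rho(w)^{-1}\int e^{\Re w-\Re s}\,d\Re s=\rho(w)^{-1}$. Since $|s|\ge\rho$, the
second is at most $\int\rho^{-2}\,d\rho=\rho(w)^{-1}$.
\end{proof}

\subsection{Solution of the normal form}

Consider the open set
\[
  \Omega:=\big\{(w,k,\mu)\in\bL\times\bL\times\bC\;\big|\;
  |\arg w|<\tfrac{3\pi}2,\ \ \rho(w)>4|k|+2M(k,\mu)\big\}.
\]

\begin{proposition}\label{prop:m}
Equation \eqref{eq:normal} has a solution $m$ that is holomorphic on $\Omega$
and satisfies $|m-1|\le 2M/\rho(w)$.
\end{proposition}

\begin{proof}
For a bounded holomorphic function $f$ on $\Omega$ set, with $k$ and $\mu$
suppressed,
\[
  (Tf)(w):=\int_{\Gamma_w}\Big(\frac{2\sigma}{s}\,e^{w-s}
     +\frac{b(s)}{s^2}\,\big(e^{w-s}-1\big)\Big)f(s)\,ds .
\]
By Lemma~\ref{lem:path} the path stays in $\Omega$ and $|e^{w-s}|\le1$ on it.
So \eqref{eq:M} and \eqref{eq:path} give
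\begin{equation}\label{eq:T}
  |(Tf)(w)|\le\frac{M}{\rho(w)}\,\|f\|_\infty\le\tfrac12\|f\|_\infty .
\end{equation}
The part of $\Gamma_w$ beyond $s(t)$ is $\Gamma_{s(t)}$, and it contributes at
most $M\|f\|_\infty/\rho(s(t))$. Thus the integral converges locally uniformly
on $\Omega$, and $Tf$ is holomorphic. Hence
\[
  m:=\sum_{n=0}^\infty T^n1
\]
is holomorphic on $\Omega$, with $\|m\|_\infty\le2$ and $m=1+Tm$. The bound on
$m-1$ follows from \eqref{eq:T}.

In the variable $\zeta=w^{2/3}$, an integral over $\Gamma_w$ has the form
$\int_0^\infty g(\zeta+t)\,dt$, whose derivative is $-g(\zeta)$. So, after
taking out the factor $e^w$, we may differentiate with respect to the initial
point in the usual way. From $m=1+Tm$ we obtain
\[
  m'+\frac{2\sigma}{w}\,m
  =\int_{\Gamma_w}e^{w-s}\Big(\frac{2\sigma}s+\frac{b}{s^2}\Big)m\,ds
  =m-1+\int_{\Gamma_w}\frac{b}{s^2}\,m\,ds .
\]
One more differentiation gives \eqref{eq:normal}.
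\end{proof}

\subsection{Asymptotics and analytic continuation}

\begin{theorem}[Outgoing and incoming solutions]\label{thm:main}
There is a holomorphic function $v_+(\xi,k,\mu)$ on $\bC\times\bL\times\bC$
such that $v_+$ and $v_-(\xi,k,\mu):=v_+(\xi,e^{i\pi}k,\mu)$ solve
\eqref{eq:radial} and have the following properties.
\begin{enumerate}
\item For every $\delta>0$,
\begin{equation}\label{eq:asymp}
  v_\pm=\sqrt2\,e^{-\xi/2}e^{\pm i\phi(\xi,k)}\big(1+\cO(e^{-\Re\xi})\big)
  \qquad\text{as }\Re\xi\to+\infty,
\end{equation}
uniformly on the set where
\begin{equation}\label{eq:region}
  |k|\ge\delta,\qquad|\mu|\le\frac{|k|}\delta,\qquad
  \Big|\arg k+\Im\xi\mp\frac\pi2\Big|\le\frac{3\pi}2-\delta .
\end{equation}
\item If $0\le\pm\arg k\le\pi$, then $v_\pm$ is the only solution that equals
$\sqrt2\,e^{-\xi/2}e^{\pm i\phi}(1+o(1))$ as $\xi\to+\infty$ in $\bR$.
\end{enumerate}
\end{theorem}

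\begin{proof}
As $\phi$ is odd in $k$, it suffices to treat $v_+$.

Define $v_+$ by \eqref{eq:ansatz}, with $m$ from Proposition~\ref{prop:m}. For
fixed $(k,\mu)\in\bL\times\bC$, the points $w$ with $(w,k,\mu)\in\Omega$ form a
half-plane in the variable $w^{1/3}$. So $v_+$ solves \eqref{eq:radial} on a
non-empty connected open set of $\xi$, and by (ODE) it extends to an entire
solution. Given $(k_0,\mu_0)$, choose $\xi_0$ in that set. It stays in the set
for $(k,\mu)$ near $(k_0,\mu_0)$, and the Cauchy data at $\xi_0$ are
holomorphic in $(k,\mu)$. By (ODE), $v_+$ is holomorphic on
$\bC\times\bL\times\bC$.

1. Below, $C$ denotes constants depending only on $\delta$ and $Z$. On the set
\eqref{eq:region} we have $|\sigma|\le C$ and $4|k|+2M\le C|k|$. Moreover
\[
  \arg w=\arg k+\Im\xi-\tfrac\pi2+\cO(e^{-2\Re\xi}).
\]
For $\Re\xi\ge C$ this gives $|\arg w|\le\frac{3\pi}2-\frac\delta2$, and hence
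$\rho(w)\ge|k|e^{\Re\xi}/C$. Thus $(w,k,\mu)\in\Omega$ once $\Re\xi$ exceeds
such a constant, and then $|m-1|\le Ce^{-\Re\xi}$. The fraction in
\eqref{eq:ansatz} is $1+\cO(e^{-2\Re\xi})$, so \eqref{eq:asymp} follows.

2. Choose $k'\in\{e^{i\pi}k,e^{-i\pi}k\}$ with $-\pi<\arg k'<2\pi$. Then
$v_+(\cdot,k')$ solves the same equation, and by part 1
\[
  Q(\xi):=\frac{v_+(\xi,k')}{v_+(\xi,k)}=e^{-2i\phi(\xi,k)}(1+o(1))
  \qquad(\xi\to+\infty).
\]
This quotient has no finite limit: it tends to infinity if $\Im k>0$, and it
winds around a circle if $k$ is real. So the two solutions are independent,
and every solution has the form $(A+BQ)\,v_+(\cdot,k)$ with constants $A,B$.
The condition $A+BQ\to1$ forces $B=0$ and $A=1$.
\end{proof}

We now state the result in the terms of \cite[Theorems 4.5 and 4.14]{SKDJ}.
For $\alpha,\beta\in[0,\pi)$ let
\begin{gather*}
  \Sigma_{\alpha,\beta}:=\{x\in\bC\setminus\{0\}\mid-\alpha<\arg x<\beta\},\\
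  D_+:=\{k\in\bL\mid-\beta<\arg k<\pi+\alpha\},\qquad D_-:=e^{-i\pi}D_+,
\end{gather*}
and put $\tv_\pm(x,k):=2^{-1/2}\,v_\pm(\Log(1+x),k)$. The constant factor
matches the normalisation of the second of these theorems. Note that $D_+$
contains the sector $|\arg k|<\beta$ and $D_-$ contains the sector
$|\arg k|<\alpha$.

\begin{corollary}\label{cor:source}
Fix $\mu\in\bC$.
\begin{enumerate}
\item For every $k\in\bC\setminus\{0\}$, equation \eqref{eq:radial} has
solutions $v_\pm=\sqrt2\,e^{-\xi/2}e^{\pm i\phi}(1+o(1))$ as $\xi\to+\infty$.
On $\overline\bC_\pm\setminus\{0\}$ the solution $v_\pm$ is unique and
continuous in $k$, and it is analytic on $\bC_\pm$. The asymptotics is uniform
on $\{k\in\overline\bC_\pm\mid|k|\ge\delta\}$ for every $\delta>0$, hence on all
truncated cones in $\overline\bC_\pm$.
\item The function $\tv_\pm$ continues analytically from $\bC_\pm$, through both
real half-axes, to $\bL$ and in particular to $D_\pm$. It satisfies
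$\tv_-(x,k)=\tv_+(x,e^{i\pi}k)$, and
\begin{equation}\label{eq:xasymp}
  \tv_\pm(x,k)=x^{-1/2}e^{\pm i\phi(\Log(1+x),k)}\big(1+\cO(1/|x|)\big)
  \qquad\text{as }x\to\infty\text{ in }\Sigma_{\alpha,\beta},
\end{equation}
uniformly for $|k|\ge\delta$ and
$|\arg k+\arg x\mp\frac\pi2|\le\frac{3\pi}2-\delta$.
\item If $\alpha+\beta\le\pi$, then \eqref{eq:xasymp} holds uniformly in
$x\in\Sigma_{\alpha,\beta}$ and locally uniformly in $k\in D_\pm$.
\end{enumerate}
\end{corollary}

\begin{proof}
For part 1, take $\Im\xi=0$ and $0\le\pm\arg k<2\pi$ in
Theorem~\ref{thm:main}. For part 2, use $e^\xi=1+x$ and
$\Im\xi=\arg x+\cO(1/|x|)$. For part 3, let $k$ range over a compact subset of
$D_+$. For some $\delta>0$ and all $x\in\Sigma_{\alpha,\beta}$,
\[
  -\pi+\delta\le-\alpha-\beta+\delta\le\arg k+\arg x
  \le\pi+\alpha+\beta-\delta\le2\pi-\delta ,
\]
so part 2 applies. The case of $D_-$ follows on replacing $k$ by $e^{i\pi}k$.
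\end{proof}

\begin{remark}\label{rem:unique}
For $\Im k>0$ the solutions $v_-$ and $v_-+v_+$ have the same asymptotics on
the real axis. So $v_-$ is not unique there, and likewise $v_+$ is not unique
for $\Im k<0$.\erem
\end{remark}

\begin{remark}
To define resonances, one takes for $\mu$ an eigenvalue $\mu_l(k^2)$ of the
angular operator. Since $v_\pm$ is jointly holomorphic, this substitution is
allowed wherever $\mu_l(k^2)$ is holomorphic, and \eqref{eq:asymp} remains
locally uniform in $k$ there.\erem
\end{remark}

\subsection{Jost functions and the Green's function}

Let $v_0$ be the solution of \eqref{eq:radial} with $v_0(0)=1$ and $v_0'(0)=0$.
By (ODE) it is entire in $(\xi,k,\mu)$. The \emph{Jost functions}, the
\emph{scattering matrix element} and the \emph{radial Green's function} are
\[
  f_\pm:=W(v_\pm,v_0),\qquad\frac{f_-}{f_+},\qquad
  G(\xi,\xi';k):=\frac{v_0(\min\{\xi,\xi'\})\,v_+(\max\{\xi,\xi'\})}{f_+},
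\]
where $\xi,\xi'\ge0$. The next statement contains
\cite[Corollary 4.19]{SKDJ}, up to sign and normalisation.

\begin{corollary}\label{cor:jost}
The Jost functions are holomorphic on $\bL\times\bC$. If
$0<\pm(\arg k+\gamma)<\pi$, then
\begin{equation}\label{eq:jost}
  f_\pm=\mp\,2ik\lim_{\Re\xi\to+\infty,\ \Im\xi=\gamma}
  2^{-1/2}e^{\xi/2}e^{\pm i\phi(\xi,k)}\,v_0(\xi).
\end{equation}
For fixed $\mu$, both $G$ and $f_-/f_+$ are meromorphic in $k\in\bL$. They are
also meromorphic on a domain $U\subset\bL$ if $\mu$ is a holomorphic function
of $k\in U$ that is real at some point with $\arg k=0$.
\end{corollary}

\begin{proof}
The functions $f_\pm=-v_\pm'(0)$ are holomorphic by Theorem~\ref{thm:main}. For
$|\arg k|<\pi$, Cauchy's estimate applied to the error in \eqref{eq:asymp}
gives $v_\pm'=\pm ik\cosh\xi\;v_\pm\,(1+o(1))$ as $\xi\to+\infty$. Hence
$W(v_-,v_+)=2ik$, and by analyticity this holds on $\bL$. It follows that
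$2ik\,v_0=f_-v_+-f_+v_-$. On the line in \eqref{eq:jost} both asymptotics
\eqref{eq:asymp} are valid and $e^{\pm2i\phi}\to0$, which proves
\eqref{eq:jost}.

It remains to see that $f_+$ does not vanish identically. Where $f_+=0$, the
solution $v_0$ is a multiple of $v_+$. This is impossible for $\arg k=0$ and
real $\mu$, because $v_0$ is real on $\bR$ while the argument of $v_+$ is
unbounded. It is also impossible for fixed $\mu\in\bC$ and $k=e^{i\pi/2}\kappa$
with $\kappa>0$ large. In that case $v_+\to0$, while $|v_0|\ge1$ on $\bR$ since
\[
  \tfrac12\big(|v_0|^2\big)''
  =|v_0'|^2+\big(\kappa^2\cosh^2\xi-Z\cosh\xi+\Re\mu\big)|v_0|^2\ge0 .\qedhere
\]
\end{proof}

\section{The range of validity of the asymptotics}\label{sec:sharp}

Theorem~\ref{thm:main} gives the asymptotics of $v_+$ for
$-\pi<\arg k+\Im\xi<2\pi$. We show that the lower bound cannot be relaxed.
This is an instance of the Stokes phenomenon.

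\begin{proposition}\label{prop:sharp}
Fix $\mu\in\bC$ and $\gamma\in\bR$. Let $S$ be the set of all $k\in\bL$ with
$-2\pi<\arg k+\gamma<-\pi$ for which
$v_+=\sqrt2\,e^{-\xi/2}e^{i\phi}(1+o(1))$ as $\Re\xi\to+\infty$ on the line
$\Im\xi=\gamma$. Then $S$ has no accumulation point in $\bL$.
\end{proposition}

\begin{proof}
Let $k\in S$ and $\lambda(k):=-e^{-\pi Z/k}$. The coefficients of
\eqref{eq:radial} have period $2\pi i$, so $\lambda(k)^{-1}v_+(\xi+2\pi i,k)$ is
a solution. By Theorem~\ref{thm:main} it has the same asymptotics as $v_+$ on
the line $\Im\xi=\gamma$. On that line the theorem also applies to $v_-$, and
$\Im\phi\to+\infty$, so $|v_-/v_+|\to\infty$. As in part 2 of the theorem, the
asymptotics therefore determines the solution, and
\begin{equation}\label{eq:floquet}
  v_+(\xi+2\pi i,k)=\lambda(k)\,v_+(\xi,k)\qquad(\xi\in\bC).
\end{equation}
Suppose that $S$ has an accumulation point. Then \eqref{eq:floquet} holds for
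all $k\in\bL$. Thus $\lambda(k)$ is an eigenvalue of the matrix that maps
Cauchy data at $0$ to Cauchy data at $2\pi i$. By (ODE) this matrix is bounded
near $k=0$. If $Z\ne0$, then $\lambda(k)$ is unbounded there, a contradiction.

If $Z=0$, then for each $k>0$ the function $y_k(\theta):=v_+(i\theta,k)$ is a
non-zero solution of $-y''+k^2\cos^2\theta\,y=\mu y$ with
$y(\theta+2\pi)=-y(\theta)$. Normalise it in $L^2(0,2\pi)$. Integration by parts
gives
\[
  \|y_k'\|^2+k^2\|y_k\cos\theta\|^2=\mu .
\]
So the $y_k$ are bounded in $H^1(0,2\pi)$, and along some sequence
$k\to\infty$ they converge in $L^2$. The limit $y$ has norm one and satisfies
$y\cos\theta=0$, again a contradiction.
\end{proof}

\begin{corollary}
Fix $\mu\in\bC$ and $\alpha,\beta\in[0,\pi)$. The asymptotics
\eqref{eq:xasymp} holds on all of $\Sigma_{\alpha,\beta}$, for $\tv_+$ with
$|\arg k|<\beta$ and for $\tv_-$ with $|\arg k|<\alpha$, if and only if
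$\alpha+\beta\le\pi$. The same is true with the error $o(1)$.
\end{corollary}

\begin{proof}
Sufficiency is part 3 of Corollary~\ref{cor:source}. Let $\alpha+\beta>\pi$.
Take $\gamma$ slightly larger than $-\alpha$, and let $k$ range over an open set
on which $\arg k$ is slightly larger than $-\beta$. Then
$-2\pi<\arg k+\gamma<-\pi$, and the curve $x=e^\xi-1$, $\Im\xi=\gamma$,
eventually lies in $\Sigma_{\alpha,\beta}$. By Proposition~\ref{prop:sharp}, the
asymptotics of $\tv_+$ fails along this curve for all such $k$ outside a
discrete set.
\end{proof}

The correction does not affect the definition of resonances in \cite{SKDJ}.
That definition depends on the continuation of $f_+$, which
Corollary~\ref{cor:jost} provides on all of $\bL$.

\end{document}
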